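\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NR}{N_{\RR}}
\newcommand{\MR}{M_{\RR}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\mut}{mut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\KE}{K{\"a}hler--Einstein}

\begin{document}
\title{A Short Proof of the Uniqueness of K{\"a}hler--Einstein Polygons under Mutation}
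\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall proved that a mutation-equivalence class of Fano polygons contains no more than one polygon that is symmetric or a \KE\ triangle. We give a short proof which treats these polygons together, and which needs neither singularity content nor the classification of minimal polygons.

A chain of mutations acts on the dual polygon by a piecewise linear map. We show that the barycentre condition forces this map to be linear, except possibly for five explicit polygons. The argument applies to all \KE\ Fano polygons, and so it also settles a question left open by Hall.
\end{abstract}
\maketitle

\section{Introduction}
Mirror symmetry suggests a combinatorial route to the classification of Fano varieties. In the programme of Coates--Corti--Galkin--Golyshev--Kasprzyk~\cite{CCGGK}, a Fano variety is matched with a collection of Laurent polynomials, whose Newton polytopes should describe its toric degenerations. These polytopes are expected to be connected by \emph{mutation}, an operation due to Akhtar--Coates--Galkin--Kasprzyk~\cite{ACGK}. Ilten~\cite{Ilten} proved that the toric varieties on the two sides of a mutation are fibres of one flat family. In dimension two, mutation-equivalence classes of Fano polygons conjecturally index the $\QQ$-Gorenstein deformation families of orbifold del~Pezzo surfaces having a toric degeneration~\cite{orbifolds}.

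A mutation-equivalence class can be infinite, so one looks for distinguished representatives. Kasprzyk--Nill--Prince~\cite{KNP} proposed the \emph{minimal} polygons, of which a class may have several. K\"ahler geometry offers another candidate. By work of Wang--Zhu~\cite{WZ} and Berman--Berndtsson~\cite{BB1}, the toric surface of a Fano polygon~$P$ carries a \KE\ metric exactly when the dual polygon~$P^*$ has its barycentre at the origin. The polygon is then called \emph{\KE}. Examples include the \emph{symmetric} polygons of Batyrev--Selivanova~\cite{BS}. Hall obtained the following uniqueness result.

\begin{theorem}[{\cite[Theorem~1.4]{Hall}}]\label{thm:hall}
Up to isomorphism, a mutation-equivalence class contains no more than one Fano polygon that is symmetric or is a \KE\ triangle.
\end{theorem}

Hall's proof considers three kinds of polygon (centrally symmetric, invariant under a rotation of order three, and triangular) and compares them in pairs. It uses a refinement of the singularity content of~\cite{AK}, an edge-by-edge reconstruction of the polygon, and the classification in~\cite{KNP} of minimal polygons with only T-singularities. Hall also found \KE\ polygons which are of none of the three kinds, and left open whether uniqueness extends to them~\cite[\S5.1]{Hall}.

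In this paper we prove Theorem~\ref{thm:hall} from the barycentre condition alone. As a result, we obtain it in a stronger form.

\begin{theorem}\label{thm:main}
Any two mutation-equivalent \KE\ Fano polygons are isomorphic.
\end{theorem}

The idea is to compose the mutations into a single piecewise linear map~$\varphi$ taking~$P^*$ to~$Q^*$. Among the primitive vectors at which~$\varphi$ bends, we pick one of greatest height~$h$. All the others are then lattice points of~$hP^*$. If $h\ge2$, they lie among six explicit vectors, and evaluating~$\varphi$ on these shows that it moves the barycentre. If $h=1$, the polygon is one of five.

The only earlier result on which the proof depends is the description of a single mutation on the dual side~\cite{ACGK}. Several ideas are borrowed, however. That~$hP^*$ has few lattice points for suitable~$h$ is a key observation in Hall's treatment of symmetric polygons~\cite[Propositions~3.8 and~3.12]{Hall}. The comparison of slopes at a bend is a dual form of the computation behind the invariance of singularity content~\cite{AK}. Choosing the highest bend is analogous to choosing a base point of greatest multiplicity in the Noether--Fano method.

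The paper is arranged as follows. In~\S\ref{sec:prelims}, we set up notation and recall how mutations act on dual polygons. In~\S\ref{sec:proof}, we establish three elementary lemmas and deduce both theorems. In~\S\ref{sec:discussion}, we comment on the exceptional polygons and on the hypotheses.

\section{Preliminaries}\label{sec:prelims}
\subsection{Fano polygons and their duals}
Let $N\cong\ZZ^2$ be a lattice with dual~$M$, and let $\NR$ and~$\MR$ be the associated real vector spaces. Coordinates on~$N$ and~$M$ are always taken in dual bases.

\begin{definition}
A \emph{Fano polygon} is a convex polygon $P\subset\NR$ whose interior contains the origin and whose vertices are primitive vectors of~$N$. Two Fano polygons are \emph{isomorphic} if they differ by an element of~$\GL(N)$. The \emph{dual} of~$P$ and the \emph{height} of a vector $v\in\MR$ are
\[
P^*\coloneqq\{v\in\MR : v(z)\ge-1\text{ for all }z\in P\},
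\qquad
h_P(v)\coloneqq-\min_{z\in P}v(z).
\]
\end{definition}

For $h>0$ we have $hP^*=\{v : h_P(v)\le h\}$, and the edges of this polygon lie on the lines $\{v : v(z)=-h\}$, where~$z$ runs over the vertices of~$P$. The height of an edge of~$P$ means the height of its primitive inner normal. A non-zero lattice vector has positive integer height, so every non-zero lattice point of~$P^*$ is primitive.

\subsection{Mutations as piecewise linear maps}
A mutation $\mut_w(P,F)$ is specified by a primitive vector $w\in M$ and a \emph{factor}~$F$, which is a lattice segment or point in $w^\perp\subset\NR$; see~\cite[\S3]{ACGK}. Two Fano polygons are \emph{mutation-equivalent} if a finite chain of mutations and isomorphisms joins them. We need just one property of this construction.

\begin{proposition}[{\cite[Proposition~4 and its proof]{ACGK}; see also~\cite[\S2.2]{KNP}}]\label{prop:dual}
If $Q=\mut_w(P,F)$, then~$Q^*$ is the image of~$P^*$ under the map $v\mapsto v-\bigl(\min_{z\in F}v(z)\bigr)w$.
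\end{proposition}

On each half-plane bounded by~$\RR w$, this map is an integral shear fixing~$w$. It therefore belongs to the following class.

\begin{definition}
A homeomorphism~$\varphi$ of~$\MR$ is \emph{piecewise unimodular} if it agrees with an element of~$\SL(M)$ on each cone of some complete rational fan. A \emph{crease} of~$\varphi$ is a primitive vector of~$M$ on no neighbourhood of which~$\varphi$ is linear.
\end{definition}

Piecewise unimodular maps form a group. They preserve area, the set of primitive vectors, and the anticlockwise order of rays. Such a map has finitely many creases, and is linear on any sector with no crease in its interior. If $\varphi(P^*)=Q^*$, then homogeneity gives
\begin{equation}\label{eq:heights}
h_Q\circ\varphi=h_P.
\end{equation}

\subsection{The barycentre condition}
We call a convex polygon~$K$ \emph{centred} if its barycentre is the origin, i.e.\ if $\int_Kf=0$ for every linear form~$f$.

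\begin{definition}
A Fano polygon~$P$ is \emph{\KE} if~$P^*$ is centred. It is \emph{symmetric} if no non-zero point of~$\NR$ is fixed by the whole of its automorphism group $\Aut(P)\subset\GL(N)$.
\end{definition}

The next fact is well known; see~\cite{BS} and~\cite[Theorem~1.2]{Hall}.

\begin{lemma}\label{lem:symmetric}
A symmetric Fano polygon is \KE.
\end{lemma}
\begin{proof}
The barycentre~$b$ of~$P^*$ is invariant under the finite group~$\Aut(P)$. For $z\in\NR$, the average~$\bar z$ of the orbit of~$z$ is a fixed point, and hence is zero. Thus $b(z)=b(\bar z)=0$ for all~$z$.
\end{proof}

\section{At most one K{\"a}hler--Einstein polygon}\label{sec:proof}
Both theorems of the introduction will follow from the next statement, in which mutations no longer appear.

\begin{theorem}\label{thm:pl}
Let~$P$ and~$Q$ be \KE\ Fano polygons, and let~$\varphi$ be a piecewise unimodular map with $\varphi(P^*)=Q^*$. Then $P\cong Q$. Moreover,~$\varphi$ is linear unless~$P$ is one of the five polygons of Lemma~\ref{lem:five}.
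\end{theorem}

\subsection{Constraints on centred polygons}
We begin with a classical inequality of Minkowski (see~\cite[\S34]{BF}), together with its usual proof.

\begin{lemma}\label{lem:minkowski}
Let~$K$ be a centred polygon and~$f$ a linear form with $f\le1$ on~$K$. Then $f\ge-2$ on~$K$. If $f(v)=-2$ for some $v\in K$, then~$K$ is a triangle with vertex~$v$ and opposite side on the line $f=1$.
\end{lemma}
\begin{proof}
Suppose that $v\in K$ and $f(v)\le-2$. Take the cone with apex~$v$ over the chord $K\cap\{f=0\}$, and cut it off along $f=1$ to get a triangle~$T$. By convexity, $T\cap\{f\le0\}\subseteq K$ and $K\cap\{f\ge0\}\subseteq T$. Hence
\[
0=\int_Kf\le\int_Tf=\frac{f(v)+2}{3}\area(T)\le0.
\]
Equality holds throughout, so $f(v)=-2$ and $K=T$.
\end{proof}

The second lemma will deal with creases of height one.

\begin{lemma}\label{lem:five}
Let~$P$ be a \KE\ Fano polygon, and let~$S$ be the set of non-zero lattice points of~$P^*$. If~$S$ spans~$\MR$, then~$P$ is isomorphic to one of five polygons, for which $|S|=3,4,6,8,9$ respectively.
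\end{lemma}
\begin{proof}
For a vertex~$z$ of~$P$, apply Lemma~\ref{lem:minkowski} to~$P^*$ and the form $v\mapsto-v(z)$. This gives $v(z)\in\{-1,0,1,2\}$ for all $v\in S$.

Suppose first that $v(z)=2$ for some~$v$ and~$z$. Then~$P^*$ is a triangle with vertex~$v$. Choose coordinates in which $v=(0,1)$ and the corresponding edge of~$P$ joins $(0,-1)$ to $(\ell,-1)$, with $\ell\ge1$. Two sides of~$P^*$ lie on the lines $y=1$ and $y=1+\ell x$, and its vertices sum to zero. Therefore
\[
P^*=\conv\{(0,1),(3/\ell,1),(-3/\ell,-2)\},\qquad P=\conv\{(0,-1),(\ell,-1),(-\ell,2)\}.
\]
As~$S$ spans, $\ell\le3$. As $(-\ell,2)$ is primitive,~$\ell$ is odd. So $\ell=1$ and $|S|=9$, or $\ell=3$ and $|S|=3$.

Otherwise $|v|\le1$ on~$P$ for all $v\in S$, and so $S=-S$. Two independent elements of~$S$ with least absolute determinant form a basis of~$M$, since the triangle they span with the origin has no other lattice points. In these coordinates $P\subseteq[-1,1]^2$. A segment between two non-zero lattice points of this square either passes through the origin or has height one. Thus all vertices of~$P^*$ belong to~$S$, which gives $P^*=-P^*$ and $P=-P$. If~$P$ is the whole square, then $|S|=4$. If not, then up to a reflection~$P$ is the convex hull of two or three of the pairs $\pm(1,0)$, $\pm(0,1)$, $\pm(1,1)$. All choices of two pairs give isomorphic polygons, with $|S|=8$, and three pairs give $|S|=6$.
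\end{proof}

The third lemma will deal with higher creases. The way we cut the wedge in its proof is borrowed from Klartag's argument in~\cite[Remark~3.2]{BB2}.

\begin{lemma}\label{lem:chord}
Let $\alpha,\gamma>0$ with $\alpha+\gamma=1$, and let~$K$ be a centred polygon in the wedge
\[
W\coloneqq\{(x,y) : y\le1-\alpha x,\ \ y\le1+\gamma x\}.
\]
Then~$K$ contains no segment of length~$3$ on the line $y=-1$.
\end{lemma}
\begin{proof}
Reflecting in the $y$-axis if necessary, we may assume that $\gamma\ge\frac12$. Put $f\coloneqq(2\gamma-1)x-2y$. The set $W\cap\{f\le0\}$ is the triangle with vertices $(0,1)$, $(2,1-2\alpha)$ and $(-2,1-2\gamma)$. It has area~$2$, and~$f$ takes the values $-2,0,0$ at its vertices. Hence $\int_{K\cap\{f\le0\}}f\ge-\frac43$.

Suppose that $(c,-1)$ and $(c+3,-1)$ lie in~$K$. Since $(c,-1)\in W$, we have $c\ge-2/\gamma$. These two points and the origin span a triangle $\Delta\subseteq K$ of area~$\frac32$. Using the AM--GM inequality, we find that
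\[
\int_{K\cap\{f\ge0\}}f\ \ge\ \int_\Delta f\ =\ \frac{4+(2\gamma-1)(2c+3)}{2}\ \ge\ 3\gamma+\frac2\gamma-\frac72\ \ge\ 2\sqrt6-\frac72\ >\ \frac43.
\]
So $\int_Kf>0$, and~$K$ is not centred.
\end{proof}

\subsection{The proof of uniqueness}
We can now analyse a crease of greatest height.

\begin{proof}[Proof of Theorem~\ref{thm:pl}]
If~$\varphi$ has no creases, then $\varphi\in\SL(M)$ and $P\cong Q$. Otherwise, choose a crease~$u$ for which $h\coloneqq h_P(u)$ is as large as possible. Put $K\coloneqq hP^*$ and $K'\coloneqq hQ^*=\varphi(K)$. Then~$u$ lies on the boundary of~$K$, and \emph{every crease lies in~$K$}.

Since~$\varphi$ preserves area and both polygons are centred, any linear forms~$f$ and~$g$ satisfy $\int_K(f\circ\varphi-g)=\int_{K'}f-\int_Kg=0$. The integrand is continuous and positively homogeneous, so
\begin{equation}\label{eq:compare}
f\circ\varphi\ge g\ \text{ on }\MR\quad\Longrightarrow\quad f\circ\varphi=g.
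\end{equation}

Choose coordinates $(x,y)$ on~$\MR$ with $u=(0,1)$. Composing~$\varphi$ with an element of~$\SL_2(\ZZ)$ replaces~$Q$ by an isomorphic polygon, so we may assume that~$\varphi$ is the identity just to the right of~$u$. Just to the left of~$u$, it is a different element of~$\SL_2(\ZZ)$ fixing~$u$. Thus, near~$u$,
\begin{equation}\label{eq:local}
\varphi(x,y)=\begin{cases}(x,y),&x\ge0,\\ (x,y-kx),&x\le0,\end{cases}
\end{equation}
for some integer $k\ne0$. Swapping~$P$ with~$Q$ and inverting~$\varphi$ changes the sign of~$k$, and by~\eqref{eq:heights} it leaves the heights of the creases unchanged. So we may assume that $k\ge1$.

\medskip\noindent\underline{Case $h=1$:}
Here $K=P^*$. If all lattice points of~$P^*$ lie on the $y$-axis, then the creases are among~$\pm u$, and~\eqref{eq:local} holds on the whole plane. This contradicts~\eqref{eq:compare} with $f=g=y$. Hence Lemma~\ref{lem:five} applies to~$P$. Now~$Q^*$ has as many non-zero lattice points as~$P^*$, and so has at least three. Being primitive, they span~$\MR$. Thus Lemma~\ref{lem:five} applies to~$Q$ too, with the same value of~$|S|$, and $P\cong Q$.

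\medskip\noindent\underline{Case $h\ge2$:}
We show that this case cannot occur, starting by locating the creases.

Let~$\beta$ and~$-\alpha$ be the slopes of the boundary of~$K$ just to the left and just to the right of~$u$. By~\eqref{eq:local}, the corresponding slopes for~$K'$ are $\beta-k$ and~$-\alpha$. As~$K'$ is convex, $\beta\ge k-\alpha\ge1-\alpha$. The line $\alpha x+y=1$ carries an edge of~$hP^*$, so $(-h\alpha,-h)$ is a vertex of~$P$. This vertex is primitive and $h\ge2$, so $\alpha\notin\ZZ$. Applying one shear $(x,y)\mapsto(x,y+mx)$ with $m\in\ZZ$ to both~$K$ and~$K'$, which preserves~\eqref{eq:local}, we arrange that $0<\alpha<1$.

The polygon~$K$ lies below every line through~$u$ with slope in $[-\alpha,\beta]$. Hence it lies in the wedge~$W$ of Lemma~\ref{lem:chord}, with $\gamma=1-\alpha$. In particular,~$u$ is the only point of~$K$ with $y\ge1$, and Lemma~\ref{lem:minkowski} then gives $y>-2$ on~$K$. Writing $e\coloneqq(1,0)$, we conclude that each crease is~$u$, or~$\pm e$, or lies on the line $y=-1$.

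It follows that~\eqref{eq:local} holds on the whole upper half-plane, so $\varphi(e)=e$ and $\varphi(-e)=(-1,k)$. These vectors are not opposite, so~$\varphi$ is not linear on the lower half-plane. Thus~$K$ has at least one lattice point on the line $y=-1$, and by Lemma~\ref{lem:chord} it has at most three. We can therefore choose a lattice point $w_2\in K$ on this line such that all of them are among $w_1\coloneqq w_2-e$, $w_2$ and $w_3\coloneqq w_2+e$. Then~$\varphi$ is linear on each cone of the complete fan whose rays, in anticlockwise order, are generated by
\[
e,\quad u,\quad -e,\quad w_1,\quad w_2,\quad w_3.
\]

Next we evaluate~$\varphi$ on these generators. Write $\varphi(w_i)=(x_i,y_i)$. We have $\det(-e,w_1)=\det(w_3,e)=1$, and~$\varphi$ preserves both determinants. Hence $y_1+kx_1=-1$ and $y_3=-1$, which gives the following table.
\[
\begin{array}{c|cccccc}
 & e & u & -e & w_1 & w_2 & w_3\\ \hline
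y & 0 & 1 & 0 & -1 & -1 & -1\\
y\circ\varphi & 0 & 1 & k & -1-kx_1 & y_2 & -1\\
(y+kx)\circ\varphi & k & 1 & 0 & -1 & y_2+kx_2 & -1+kx_3
\end{array}
\]
The polygon~$K'$ has an edge on the line $\alpha x+y=1$ and contains~$\varphi(w_2)$, so Lemma~\ref{lem:minkowski} gives
\begin{equation}\label{eq:depth}
y_2+\alpha x_2\ge-2.
\end{equation}
Recall also that $u,\varphi(w_1),\varphi(w_2),\varphi(w_3)$ are primitive vectors in anticlockwise order.

Suppose that $x_2\le0$. The ordering gives $x_1<0$. We also have $y_2\ge-1$: if $x_2<0$, then $y_2>-2$ by~\eqref{eq:depth}, and if $x_2=0$, then $\varphi(w_2)=(0,-1)$ by primitivity. So the second row of values dominates the first, strictly at~$-e$.

Suppose instead that $x_2>0$. The ordering gives $x_3>0$. Since $k>\alpha$, it follows from~\eqref{eq:depth} that the integer $y_2+kx_2$ exceeds~$-2$. So the third row of values dominates the first, strictly at~$e$.

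In both situations we have a linear form~$f$ with $f\circ\varphi\ge y$ at all six generators, strictly at one of them. Both sides are linear on each cone of the fan, so the inequality holds on all of~$\MR$. This contradicts~\eqref{eq:compare}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:hall} and~\ref{thm:main}]
Let~$P$ and~$Q$ be \KE\ Fano polygons joined by a chain of mutations and isomorphisms. Compose the induced maps of~$\MR$, using Proposition~\ref{prop:dual} for each mutation. The composite takes~$P^*$ to~$Q^*$, and its linear pieces are integral and all have the same determinant~$\pm1$. After replacing~$Q$ by a reflected copy if necessary, the composite is piecewise unimodular. Theorem~\ref{thm:pl} now gives $P\cong Q$, which proves Theorem~\ref{thm:main}. By Lemma~\ref{lem:symmetric}, Theorem~\ref{thm:hall} is a special case.
\end{proof}

\section{Discussion}\label{sec:discussion}
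The exception in the last sentence of Theorem~\ref{thm:pl} cannot be dropped altogether.

\begin{example}
Let~$P$ be the polygon of~$\PP^2$, and list the boundary lattice points of the triangle~$P^*$ anticlockwise as~$v_i$, for $i\in\ZZ/9\ZZ$. Consecutive points form a basis of~$M$, so $v_i\mapsto v_{i+1}$ extends to a piecewise unimodular map preserving~$P^*$. It sends each vertex to a point in the interior of an edge, and so it is not linear.
\end{example}

\begin{remark}
The barycentre condition is needed for both polygons in Theorem~\ref{thm:main}, since the polygon of~$\PP^2$ mutates to that of~$\PP(1,1,4)$. On the other hand, the proof never refers to the intermediate polygons of the chain, nor to minimality. This is why it also covers the non-minimal \KE\ polygons of~\cite[Proposition~1.6]{Hall}.
\end{remark}

\end{document}
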